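\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\vv}{\mathbf v}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\tw}[1]{\overline{#1}}

\begin{document}

\begin{frontmatter}

\title{A short proof of two conjectures of Shallit\\ about Thue-Morse-like sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shallit introduced binary sequences $\xx_k$, $k\geq 1$, the first of which is the Thue-Morse sequence. He conjectured that the first difference of the factor complexity of $\xx_k$ eventually lies in $\{4k-2,4k\}$, and that no factor of $\xx_k$ with period $n$ reaches length $2n+k$, so that the critical exponent is $k+1$. Dvo\v{r}\'{a}kov\'{a}, Kreczman and Pelantov\'{a} proved both conjectures. We derive their two theorems from a single computation of a longest common prefix, which has three cases. The proof is self-contained and covers all $k\geq 1$ at once.
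\end{abstract}

\begin{keyword}
Thue-Morse sequence \sep desubstitution \sep factor complexity \sep critical exponent \sep left special factors
\end{keyword}

\end{frontmatter}

\section{Introduction}

Fix $k\geq 1$ and expand the natural numbers greedily with respect to the weights $1,2,\ldots,k$, continued by $U_{n+k}=U_{n+k-1}+U_n$. The parities of the digit sums form the \emph{Thue-Morse-like sequence} $\xx_k$ of Shallit~\cite{Sha25}. For $k=1,2,3$ one obtains the Thue-Morse, Fibonacci-Thue-Morse and Allouche-Johnson sequences.

We take as our definition the morphic description used in~\cite{Sha25,DKP}. It is convenient to work over the alphabet $\Z/2k\Z$, so that the letter called $\ell'$ in those papers becomes $k+\ell$. Put
\[
\xi(a)=\begin{cases} a\,(a+1) & \text{if } a\in\{0,k\},\\ a+1 & \text{otherwise,}\end{cases}
\qquad
\pi(a)=\begin{cases} \one & \text{if } a\in\{1,\ldots,k\},\\ \zero & \text{otherwise.}\end{cases}
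\]
Then $\xx_k=\pi(\uu)$, where $\uu=\xi^\omega(0)$ is the fixed point of $\xi$ starting with $0$. Shallit made the following two conjectures.

\begin{conjecture}[\cite{Sha25}, Conjecture 45]\label{conj:complexity}
The factor complexity $\mathcal C$ of $\xx_k$ satisfies $\mathcal C(N+1)-\mathcal C(N)\in\{4k-2,4k\}$ for all large $N$.
\end{conjecture}

\begin{conjecture}[\cite{Sha25}, Conjecture 44]\label{conj:repetitions}
No factor of $\xx_k$ has period $n$ and length $2n+k$. The critical exponent of $\xx_k$ is $k+1$, attained by $\zero^{k+1}$ and $\one^{k+1}$, and the asymptotic critical exponent is $2$.
\end{conjecture}

For $k=1$ these are classical results of Brlek~\cite{Brlek}, de Luca and Varricchio~\cite{LuVa}, and Thue (see~\cite{Berstel}). Shallit settled $k=2$ and $k=3$ with the software \texttt{Walnut}~\cite{Sha25,Sha21}. Dvo\v{r}\'{a}kov\'{a}, Kreczman and Pelantov\'{a}~\cite{DKP} settled $k\geq 4$, and we know of no other proof of that case. They list the bispecial factors of $\uu$ by Klouda's method~\cite{Klouda}. They then study return words and apply a formula from~\cite{DDP} to show that $\uu$ is overlap-free. Finally, they pass from $\uu$ to $\xx_k$ by a case analysis of distinct factors with equal projections.

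Our aim is a proof without these three steps. We take two occurrences of the letter $0$ in $\uu$, desubstitute them as far as possible, and read off how long the \emph{projected} sequence agrees from the two positions. The same computation shows that the agreement is no longer than the distance between the positions. This is done in Section~\ref{sec:fixedPoint}. In Section~\ref{sec:projection} we cut $\xx_k$ into pieces $\zero\one^a$ and $\one\zero^a$, which shows that the agreement extends by at most $k-1$ letters to the left. The two conjectures follow in Sections~\ref{sec:complexity} and~\ref{sec:repetitions}.

Arguments by desubstitution go back to Thue and were developed for special factors by Cassaigne~\cite{Cassaigne} and Klouda~\cite{Klouda}. For $m\geq 2k-1$, our words $X_m$ and $Y_m$ are the projections of the bispecial factors found in~\cite{DKP}. The bound $k-1$ on the left also appears in~\cite{DKP}, and our final count of left special factors follows the one given there. What we contribute is the direct route to these facts and to the bound on repetitions.

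\section{Preliminaries}\label{sec:prelim}

For a sequence $\vv=v_0v_1v_2\cdots$ we write $\vv[i,j)=v_i\cdots v_{j-1}$ and $\vv[i,\infty)=v_iv_{i+1}\cdots$. If $z=\vv[i,j)$, then $z$ is a \emph{factor} of $\vv$ and $i$ is an \emph{occurrence} of $z$. By convention, $v_{-1}$ is a symbol different from every letter. The longest common prefix and suffix are denoted by $\mathrm{lcp}$ and $\mathrm{lcs}$.

The \emph{factor complexity} $\mathcal C(N)$ counts the factors of length $N$. A factor $z$ of a binary sequence is \emph{left special} if $\zero z$ and $\one z$ are both factors. If every factor occurs at least twice, then each has one or two extensions to the left, and so
\begin{equation}\label{eq:difference}
\Delta\mathcal C(N):=\mathcal C(N+1)-\mathcal C(N)=\#\{\text{left special factors of length } N\}.
\end{equation}

A word $w$ has \emph{period} $n\geq1$ if any two of its letters at distance $n$ are equal. The \emph{critical exponent} of $\vv$ is the supremum of $|w|/n$ over all factors $w$ and their periods $n$. The \emph{asymptotic critical exponent} is the limit, as $n_0\to\infty$, of the same supremum restricted to $n\geq n_0$.

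From now on $k\geq1$ is fixed and $\xx=\xx_k$. Integers used as letters of $\uu$ are read modulo $2k$. As in~\cite{DKP}, the \emph{twin} $\tw w$ of a word $w$ is obtained by adding $k$ to each letter or, for a projected word, by exchanging $\zero$ and $\one$. Both $\xi$ and $\pi$ commute with taking twins.

\section{Pairs of positions in the fixed point $\uu$}\label{sec:fixedPoint}

\subsection{Blocks and prefixes}

We call the terms of the factorization $\uu=\xi(u_0)\xi(u_1)\cdots$ \emph{blocks}.

\begin{observation}\label{obs:u}\leavevmode
\begin{enumerate}
\item\label{it:ends} The word $\xi^n(a)$ ends with $a+n$, and $\pi\xi^n(a)$ starts with $\pi(a)$.
\item\label{it:small} For $1\leq a\leq k$, we have $\xi^a(0)=01\cdots a$ and $\xi^{k-a}(a)=k$.
\item\label{it:local} A letter $a$ of $\uu$ that ends a block is preceded by $a-1$. A letter $a$ that does not end a block lies in $\{0,k\}$ and starts a block $\xi(a)=a\,(a+1)$.
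\item\label{it:factors} The twin of a factor of $\uu$ is a factor. The words $00$ and $(-1)\,k$ are factors of $\uu$.
\end{enumerate}
\end{observation}

\begin{proof}
Items~\ref{it:ends} and~\ref{it:small} and the second sentence of Item~\ref{it:local} are immediate from the definitions.

We prove the first sentence of Item~\ref{it:local} by induction on the position. The block ending with $a$ is $\xi(a-1)$, and the claim is clear if it has two letters. Otherwise it is the image of an earlier letter $a-1\notin\{0,k\}$. That letter ends a block, so it is preceded by $a-2$, whose image ends with $a-1$.

Finally, $\xi^{k+1}(0)=01\cdots k\,k\,(k+1)$. Thus $\xi^n(k)$, the twin of $\xi^n(0)$, is a factor for every $n$. The factor $kk$ has twin $00$, and $\xi^{k-1}(kk)$ contains $(-1)\,k$.
\end{proof}

Let $X_n=\pi\xi^n(0)$ for $n\geq 0$, and let $X_n=\zero$ for $n<0$. All these words are prefixes of $\xx$. Put
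\[
U_n=|X_n| \qquad\text{and}\qquad Y_n=X_nX_{n-2k+1}.
\]
Thanks to the negative indices, short words will need no separate treatment.

\begin{lemma}\label{lem:X}
Let $n\geq 0$. Then $X_{n+1}=X_n\tw X_{n-k+1}$. Moreover, for every integer $m\leq n$, the word $X_{n+1}$ starts with $X_m\one$, and $X_{n+2}$ starts with $X_m\tw X_{m-k+1}\one$.
\end{lemma}

\begin{proof}
We have $X_{n+1}=X_n\,\pi\xi^n(1)$. The word $\xi^n(1)$ is $\xi^{n-k+1}(k)$ if $n\geq k-1$, and a single letter with projection $\one$ otherwise. This gives the recurrence. Hence, for $m\geq0$, the word $X_{m+1}$ starts with $X_m\one$, and $X_{m+2}$ starts with $X_{m+1}\one=X_m\tw X_{m-k+1}\one$. For $m<0$ the two prefixes in question are $\zero\one$ and $\zero\one\one$, the same as for $m=0$.
\end{proof}

\subsection{Longest common prefixes}

The next proposition is the core of the proof.

\begin{proposition}\label{pro:lcp}
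Suppose that $u_i=u_j=0$ and $u_{i-1}\neq u_{j-1}$. Then the word $y=\mathrm{lcp}\{\xx[i,\infty),\xx[j,\infty)\}$ satisfies $|y|\leq|i-j|$. Moreover, for some $m\geq0$,
\[
y=X_m, \qquad\text{or}\qquad y=Y_m \ \text{ and }\ \{u_{i-1},u_{j-1}\}=\{m-2,m-1\}.
\]
\end{proposition}

\begin{proof}
All items quoted here are from Observation~\ref{obs:u}. The two zeros cannot both end a block, since both would then be preceded by $-1$. If neither ends a block, they start the images of two zeros of $\uu$. These again have different predecessors by Item~\ref{it:ends}, and the sum of their positions is smaller.

Repeat this step as long as possible, say $n\geq0$ times. After exchanging $i$ and $j$ if necessary, we obtain positions $p,q$ with
\begin{equation}\label{eq:descent}
i=|\xi^n(\uu[0,p))|,\qquad j=|\xi^n(\uu[0,q))|,
\end{equation}
where $u_p=0$ ends a block $\xi(-1)$ and $u_q=0$ starts a block $\xi(0)$. Let $\xi(b)$ and $\xi(d)$, respectively, be the next blocks. Then $(-1)\,b$ and $0\,d$ are factors of $\uu$, so $b\in\{0,k\}$ and $d\in\{0,1,k\}$ by Item~\ref{it:local}. Also
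\[
\xx[i,\infty)=X_n\,\pi\xi^{n+1}(b)\cdots,\qquad
\xx[j,\infty)=X_{n+1}\,\pi\xi^{n+1}(d)\cdots.
\]
If $b=k$, this letter is not preceded by $k-1$, so it starts a block $\xi(k)$. Then $\xx[i,\infty)$ starts with $X_n\tw X_{n+2}$ and therefore, by Lemma~\ref{lem:X}, with
\[
X_n\tw X_{n-k+1}X_{n-2k+2}\,\zero=Y_{n+1}\zero.
\]
Lemma~\ref{lem:X} and Item~\ref{it:ends} now determine $y$.

\begin{description}
\item[Case $b=0$.] The two sequences start with $X_n\zero$ and $X_n\one$, so $y=X_n$.

\item[Case $b=k$, $d\in\{1,k\}$.] They start with $X_{n+1}\zero$ and $X_{n+1}\one$, so $y=X_{n+1}$.

\item[Case $b=k$, $d=0$.] The second sequence starts with $X_{n+1}X_{n+1}$, hence with $Y_{n+1}\one$. So $y=Y_{n+1}$. By Item~\ref{it:local}, the factor $0d=00$ is preceded by $-1$, whose image ends with $u_{q-1}=0$. The same item gives $u_{p-1}=-1$. Applying $\xi^n$, we get $u_{i-1}=n-1$ and $u_{j-1}=n$.
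\end{description}

It remains to bound $|y|$. If $p<q$, then $\uu[p,q)$ starts with $0$, and with $0\,\xi(k)$ when $b=k$, because $q$ starts a block $\xi(0)$. So $|i-j|\geq U_n$, and $|i-j|\geq U_n+U_{n+1}$ when $b=k$. If $q<p$, then $\uu[q,p)$ starts with $\xi(0)$, and with $\xi(00)$ when $d=0$, because $p$ lies in a block $\xi(-1)$. So $|i-j|\geq U_{n+1}$, and $|i-j|\geq 2U_{n+1}$ when $d=0$. In each of the three cases, $|y|\leq|i-j|$.
\end{proof}

The same proof, with all letters replaced by their twins, gives the twin statement for $u_i=u_j=k$.

\section{Repeated factors in the projection $\xx$}\label{sec:projection}

For $1\leq a\leq k$, the word $\xi^k(a)=\xi^a(k)$ is the twin of $01\cdots a$. Hence $\uu=\xi^k(u_0)\xi^k(u_1)\cdots$ is a concatenation of words $01\cdots a$ and their twins. Projecting, we factorize $\xx$ into \emph{pieces}
\[
P_a=\zero\one^a,\qquad P_{k+a}=\one\zero^a\qquad(1\leq a\leq k),
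\]
whose indices we read modulo $2k$. A \emph{cut} is a position where a piece of this factorization starts. At a cut $p$ we have $u_p\in\{0,k\}$, and if $p>0$, the preceding piece is $P_{u_{p-1}}$. We call the words $\zero\one\one$ and $\one\zero\zero$ \emph{markers}.

\begin{observation}\label{obs:x}\leavevmode
\begin{enumerate}
\item\label{it:cut} If $x_p\neq x_{p+1}$, then exactly one of $p$, $p+1$ is a cut. Every occurrence of a marker is a cut.
\item\label{it:marker} Every factor of $\xx$ of length $k+5$ contains a marker.
\item\label{it:runs} For $c\in\{\zero,\one\}$, the word $c^{k+1}$ is a factor of $\xx$ and $c^{k+2}$ is not.
\item\label{it:suffix} The longest common suffix of two distinct pieces is shorter than both, and has the form $c^t$ with $c\in\{\zero,\one\}$ and $0\leq t\leq k-1$.
\end{enumerate}
\end{observation}

\begin{proof}
Inside a piece, the letter changes after the first position and nowhere else. This gives Items~\ref{it:cut} and~\ref{it:suffix}. It also shows that a constant factor consists of at most $k$ letters of one piece and one letter of the next. As $X_{k+1}=\zero\one^{k+1}\zero$, Item~\ref{it:runs} follows. For Item~\ref{it:marker}, note that $\xx=\pi\xi^{k+1}(\uu)$ is a concatenation of words $X_2,\ldots,X_{k+1}$ and their twins. Each of these starts with a marker and has length at most $k+3$.
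\end{proof}

Two occurrences $i,j$ of a factor $z$ of $\xx$ are \emph{aligned} if $i+t$ and $j+t$ are both cuts for some $t$ with $0\leq t<|z|$. By Item~\ref{it:cut}, this is automatic when $z$ contains a marker. Put
\[
S_m=\mathrm{lcs}\{P_{m-2},P_{m-1}\}.
\]
This is a power of a letter, of length $(m-2)\bmod k$.

\begin{proposition}\label{pro:main}
Let $i,j$ be aligned occurrences of $z$ with $x_{i-1}\neq x_{j-1}$. Then
\[
|z|\leq|i-j|+k-1.
\]
Moreover, $z$ or its twin is a prefix of some $c^t\xx$ with $c\in\{\zero,\one\}$ and $0\leq t\leq k-1$, or of some $S_mY_m$.
\end{proposition}

\begin{proof}
Take the least $t\geq0$ such that $i+t$ and $j+t$ are cuts, and let $s$ be the prefix of $z$ of length $t$. As $x_{i-1}\neq x_{j-1}$, we have $s=\mathrm{lcs}\{\xx[0,i+t),\xx[0,j+t)\}$.

If one of the two cuts is $0$, then $s$ is empty. Otherwise each cut is preceded by a piece. These two pieces are distinct, for a common piece would be a suffix of $s$, against the minimality of $t$. By Item~\ref{it:suffix} of Observation~\ref{obs:x}, $s$ is then their longest common suffix. In both situations, $u_{i+t-1}\neq u_{j+t-1}$ and $s=c^t$ with $t\leq k-1$.

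The letters $u_{i+t},u_{j+t}\in\{0,k\}$ have the same projection because $t<|z|$, so they are equal. By symmetry, assume that they are $0$, and apply Proposition~\ref{pro:lcp} at $i+t$ and $j+t$. It shows that $z$ is a prefix of $sy$, where $|y|\leq|i-j|$ and either $y$ is a prefix of $\xx$, or $y=Y_m$ and $s=S_m$.
\end{proof}

\section{Proof of Conjecture \ref{conj:complexity}}\label{sec:complexity}

We first check that the candidates supplied by Proposition~\ref{pro:main} are left special.

\begin{lemma}\label{lem:LS}
For $c\in\{\zero,\one\}$ and $0\leq t\leq k-1$, every prefix of $c^t\xx$ is left special in $\xx$. So is $S_mY_m$ for every $m>k$.
\end{lemma}

\begin{proof}
For $n\geq k$, the factor $00$ of $\uu$ yields an occurrence of $X_nX_n$ in $\xx$ whose middle is a cut preceded by $P_n$. As $n$ can be arbitrarily large in any class modulo $2k$, any piece followed by any prefix of $\xx$ is a factor. For the first claim, use the pieces $\tw c\,c^t$ and $\tw c\,c^{t+1}$ if $t\geq1$, and the pieces $\zero\one$ and $\one\zero$ if $t=0$.

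Since $(-1)\,k$ and $00$ are factors of $\uu$, there are positions $p,q$ as in the third case of the proof of Proposition~\ref{pro:lcp}. Define $i,j$ by~\eqref{eq:descent} with $n=m-1\geq k$. They are cuts, and the computation in that case shows that $P_{m-2}Y_m$ and $P_{m-1}Y_m$ are factors. Hence $S_mY_m$ is left special.
\end{proof}

\begin{theorem}\label{thm:complexity}
For all large $N$, we have $\Delta\mathcal C(N)=4k$ if
\begin{equation}\label{eq:window}
U_m<N-|S_m|\leq U_m+U_{m-2k+1}
\end{equation}
for some $m$, and $\Delta\mathcal C(N)=4k-2$ otherwise.
\end{theorem}

\begin{proof}
Every $X_nX_n$ is a factor of $\xx$, so~\eqref{eq:difference} applies. Let $N\geq k+5$, and let $R$ be the set of prefixes of length $N$ of the sequences $c^t\xx$ and $c^t\tw{\xx}$, where $c\in\{\zero,\one\}$ and $0\leq t\leq k-1$. In such a prefix the first marker starts at position $t$, and it tells $\xx$ from $\tw{\xx}$. Hence $\#R=2+4(k-1)=4k-2$. All words of $R$ are left special, by Lemma~\ref{lem:LS} and symmetry.

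Let $z\notin R$ be left special of length $N$. It contains a marker, so Proposition~\ref{pro:main} applies. Thus $z$ or its twin is a prefix of some $S_mY_m$, and it is longer than $S_mX_m$ because $z\notin R$. This is~\eqref{eq:window}. For large $N$, condition~\eqref{eq:window} forces $m\geq 2k$, and then
\[
U_{m+1}=U_m+U_{m-k+1}\geq U_m+U_{m-2k+1}+k>N>U_m.
\]
So $N$ determines $m$, and there are at most two such words $z$.

Conversely, if~\eqref{eq:window} holds, the prefix $z$ of $S_mY_m$ of length $N$ and its twin are left special by Lemma~\ref{lem:LS}. The first marker of $z$ shows that $z$ could belong to $R$ only as a prefix of $S_m\xx$. But $z$ starts with $S_mX_m\zero$, while $S_m\xx$ starts with $S_mX_m\one$. Hence $z,\tw z\notin R$.
\end{proof}

\section{Proof of Conjecture \ref{conj:repetitions}}\label{sec:repetitions}

Here we use the inequality in Proposition~\ref{pro:main}.

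\begin{theorem}\label{thm:repetitions}
No factor of $\xx$ has period $n\geq1$ and length $2n+k$. The critical exponent of $\xx$ is $k+1$, attained by $\zero^{k+1}$ and $\one^{k+1}$, and the asymptotic critical exponent is $2$.
\end{theorem}

\begin{proof}
Suppose that $w=\xx[i,i+2n+k)$ has period $n$, and take $i$ minimal for this $n$. Then $z=\xx[i,i+n+k)$ occurs at $i$ and at $j=i+n$, and $x_{i-1}\neq x_{j-1}$. It suffices to show that these occurrences are aligned, for Proposition~\ref{pro:main} then gives $n+k\leq n+k-1$. We may therefore assume that $z$ contains no marker. This means that equal adjacent letters occur in $z$ only within its initial run.

Suppose that $z$ starts with two equal letters $cc$. Then $i\neq0$, so one of $x_{i-1},x_{j-1}$ is $c$. Thus $ccc$ is a factor, and $k\geq2$ by Item~\ref{it:runs} of Observation~\ref{obs:x}. Now $|z|\geq n+2$, so $cc$ occurs in $z$ again at position $n$. The initial run therefore covers a whole period, and $w=c^{2n+k}$. This contradicts the same item.

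So the letters of $z$ alternate. As $|z|>n$, the period $n$ is even and the letters of $w$ alternate too. By Item~\ref{it:cut} of Observation~\ref{obs:x}, every second position in $w$ is a cut. Hence $i$ and $j$, or $i+1$ and $j+1$, are both cuts, and the occurrences are aligned.

We have shown that a factor $w$ with period $n$ satisfies
\[
\frac{|w|}{n}\leq 2+\frac{k-1}{n}\leq k+1.
\]
This bounds the two exponents by $k+1$ and $2$. The factors $\zero^{k+1}$ and $\one^{k+1}$, and the arbitrarily long squares $X_mX_m=\pi\xi^m(00)$, give equality.
\end{proof}

\section{Comments}

\begin{itemize}
\item The length $2n+k$ in Theorem~\ref{thm:repetitions} cannot be lowered, even for large periods. Let $m$ be a positive multiple of $k$. The factor $(-1)\,00$ of $\uu$ yields the factor $P_{m-1}X_mX_m$ of $\xx$. The word $X_m$ ends with $P_m$, which shares a suffix of length $k-1$ with $P_{m-1}$. So $\xx$ has a factor of period $U_m$ and length $2U_m+k-1$.

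\item For $k=1$, condition~\eqref{eq:window} reads $2^m<N\leq 3\cdot 2^{m-1}$, in agreement with~\cite{Brlek,LuVa}. For $k=2$, it gives the intervals on which $\Delta\mathcal C(N)=8$ that were conjectured by Dekking and established by computer in~\cite{Sha21}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Sha25}
J.~Shallit, The Narayana morphism and related words, arXiv:2503.01026 (2025).

\bibitem{DKP}
L.~Dvo\v{r}\'{a}kov\'{a}, S.~Kreczman, E.~Pelantov\'{a}, On two conjectures of Shallit about Thue-Morse-like sequences, European J. Combin. 132 (2026), arXiv:2506.04407.

\bibitem{Brlek}
S.~Brlek, Enumeration of factors in the Thue-Morse word, Discrete Appl. Math. 24 (1989) 83--96.

\bibitem{LuVa}
A.~de Luca, S.~Varricchio, Some combinatorial properties of the Thue-Morse sequence and a problem in semigroups, Theoret. Comput. Sci. 63 (1989) 333--348.

\bibitem{Berstel}
J.~Berstel, Axel Thue's Papers on Repetitions in Words: a Translation, Publications du LaCIM 20, Universit\'{e} du Qu\'{e}bec \`{a} Montr\'{e}al, 1995.

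\bibitem{Sha21}
J.~Shallit, Subword complexity of the Fibonacci-Thue-Morse sequence: the proof of Dekking's conjecture, Indag. Math. 32 (2021) 729--735.

\bibitem{Klouda}
K.~Klouda, Bispecial factors in circular non-pushy D0L languages, Theoret. Comput. Sci. 445 (2012) 63--74.

\bibitem{DDP}
F.~Dolce, L.~Dvo\v{r}\'{a}kov\'{a}, E.~Pelantov\'{a}, On balanced sequences and their critical exponent, Theoret. Comput. Sci. 939 (2023) 18--47.

\bibitem{Cassaigne}
J.~Cassaigne, Complexit\'{e} et facteurs sp\'{e}ciaux, Bull. Belg. Math. Soc. Simon Stevin 4 (1997) 67--88.

\end{thebibliography}

\end{document}
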